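\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\def\supp{\operatorname{supp}}
\def\GL{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Prescribed Quotients, Subgroups and Multipliers]
{Skew Hadamard Difference Sets with Prescribed Quotients, Subgroups and
Multiplier Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brace, difference set, multiplier group, $p$-group, regular affine
group, skew Hadamard difference set}


\begin{abstract}
Let $p\equiv 3\pmod 4$ be a prime. We prove that every finite $p$-group is
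both a quotient and a subgroup of a $p$-group containing a skew Hadamard
difference set. It follows that a nontrivial nilpotent group is a quotient of
a group with such a difference set if and only if it is a $p$-group for a prime
of this kind. The main step is to show that every finite $p$-group is a quotient
of a regular group of affine maps of a finite vector space over $\Ff_p$. We also
determine the multiplier groups of abelian skew Hadamard difference sets on more
than three points: they are exactly the finite groups of odd order.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A subset $D$ of size $k$ in a group $G$ of order $v$ is a {\em $(v,k,\lambda)$
difference set\/} when $|D\cap gD|=\lambda$ for all $g\neq 1$. It is {\em skew
Hadamard\/} when $1\notin D$ and, for each $g\neq 1$, exactly one of $g$ and
$g^{-1}$ belongs to $D$. The oldest examples are Paley's, the nonzero squares of
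$\Ff_q$ for $q\equiv 3\pmod 4$. For background we refer to
\cite[Chap.~6]{bjl}.

A skew Hadamard difference set has $k=(v-1)/2$ and $\lambda=(v-3)/4$, and each
non-principal linear character $\phi$ of $G$ satisfies
\begin{equation}\label{charval}
\phi(D)=\frac{-1\pm\sqrt{-v}}{2}.
\end{equation}
When $G$ is abelian, a subset satisfying (\ref{charval}) for all such $\phi$ is
conversely a skew Hadamard difference set. Equation (\ref{charval}) is the
source of the following restrictions. The first is due to Johnsen \cite{ecj},
Camion and Mann \cite{cm}, and Chen, Xiang and Sehgal \cite{cxs}, and the second
to Garcia \cite[Corollary~2.3]{garcia}.

\begin{thm}\label{known}
Suppose that a group $G$ of order $v>1$ contains a skew Hadamard difference set.
\begin{enumerate}
\item If $G$ is abelian, then $v=p^m\equiv 3\pmod 4$ for a prime $p$. If its
exponent is $p^s$ with $s\geq 2$, then $s\leq (m+1)/4$.
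\item In general, $G/G'$ is a $p$-group for a prime $p\equiv 3\pmod 4$.
\end{enumerate}
\end{thm}

Which groups contain a skew Hadamard difference set? An old conjecture says that
the only abelian ones are elementary abelian; it is Problem 14 in the survey
\cite{eklo}. In elementary abelian groups, the first examples other than Paley's
were found by Ding and Yuan \cite{DY} and by Ding, Wang and Xiang \cite{DWX},
and many more followed \cite{FX,muz}. Among non-abelian groups there are
Kibler's example of order $27$ \cite{kibler}, Feng's family of order $p^3$
\cite{feng}, and the families of Chen and Polhill \cite{CP}, Muzychuk \cite{muz}
and Chen and Feng \cite{CF}. The last of these include groups of non-prime
exponent. Garcia \cite{garcia} recently drew attention to the problem of finding
restrictions on the $p$-groups that can occur.

We show here that no $p$-group is forbidden as a quotient or as a subgroup.
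{\em If $p\equiv 3\pmod 4$ and $H$, $K$ are arbitrary finite $p$-groups, then
some $p$-group with a skew Hadamard difference set maps onto $H$ and contains
$K$} (Theorem~\ref{main}). So Theorem~\ref{known}(2) is the only restriction on
nilpotent quotients. We prove a result of the same kind for symmetries:
{\em a finite group is the multiplier group of an abelian skew Hadamard
difference set with $v>3$ if and only if its order is odd}
(Theorem~\ref{mult}). We do not settle the conjecture on abelian groups. The
groups constructed in Theorem~\ref{main} are non-abelian.

Two earlier ideas are used. One is Turyn's construction of conference matrices
of order $q^n+1$ \cite{turyn}; see Momihara \cite{momi} for a related recursion
for difference sets. The other, used in \cite{CF,muz}, is to move a difference
set from an elementary abelian group to another regular group of automorphisms
of its design. The new ingredients are a version of Turyn's construction that
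is invariant under any given group of odd order, and a theorem on the quotients
of regular affine groups.

Our only cohomological tool is the following case of Shapiro's lemma. Let a
finite group $K$ act on a finite set $X$, and hence on $\Ff_p^X$ by
$(kb)(x)=b(k^{-1}x)$. A map $c:K\to\Ff_p^X$ is a {\em cocycle\/} if
$c(kl)=c(k)+k\,c(l)$ for all $k,l\in K$.

\begin{lemma}\label{shapiro}
Let $c:K\to\Ff_p^X$ be a cocycle such that $c(k)(x)=0$ whenever $kx=x$. Then
there is $b\in\Ff_p^X$ with $c(k)=b-kb$ for all $k\in K$.
\end{lemma}

\begin{proof}
Pick a point $x_0$ in each orbit and put $b(lx_0)=c(l)(lx_0)$. This is well
defined, because $sx_0=x_0$ gives
$c(ls)(lx_0)=c(l)(lx_0)+c(s)(x_0)=c(l)(lx_0)$. For $x=klx_0$ we get
$b(x)=c(kl)(x)=c(k)(x)+c(l)(lx_0)=c(k)(x)+b(k^{-1}x)$.
\end{proof}

In Section~\ref{partitions} we describe Turyn's construction as a partition of
the nonempty subsets of a finite set, and we find such partitions with
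prescribed symmetry. Section~\ref{construction} turns the partitions into
difference sets. Quotients and subgroups are treated in
Section~\ref{quotients}, and multiplier groups in Section~\ref{multipliers}. The
Appendix contains the proof of the theorem on regular affine groups.

\section{A class of partitions from Turyn's construction}\label{partitions}

Let $\Omega$ be a finite set of odd size. A {\em cell\/} is a triple $(A,B,C)$ of
pairwise disjoint sets with union $\Omega$ such that $|B|=|C|$. Thus $|A|$ is
odd. The cell {\em covers\/} a set $T$ if $A\subseteq T\subseteq A\cup B$, and
its {\em reverse\/} is the cell $(A,C,B)$. A set $\cP$ of cells is a
{\em balanced partition on $\Omega$} if every nonempty subset of $\Omega$ is
covered by exactly one cell of $\cP$, and also by the reverse of exactly one cell
of $\cP$.

Let $n$ be odd. Call $S\subseteq\Zz_n$ {\em independent\/} if
$S\cap(S+1)=\emptyset$. For such a set put $A_S=\Zz_n\setminus(S\cup(S+1))$, and
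let
$$\cT_n=\{(A_S,\,S+1,\,S)\mid S\subseteq\Zz_n \mbox{ independent}\}.$$
In other language, this is the cyclic arrangement behind \cite{turyn}.

\begin{lemma}\label{cyclic}
The set $\cT_n$ is a balanced partition on $\Zz_n$, and it is invariant under
translations.
\end{lemma}

\begin{proof}
Let $T\subseteq\Zz_n$ be nonempty. A set $S$ is independent and its cell covers
$T$ if and only if, for every $i$,
\begin{equation}\label{recursion}
i\in S\iff i\notin T \mbox{ and } i-1\notin S.
\end{equation}
Choose $t\in T$. For $i=t$, condition (\ref{recursion}) says just that
$t\notin S$. The remaining conditions then decide in turn whether
$t+1,t+2,\dots,t-1$ lie in $S$. So there is exactly one solution. The reversed
cells form the image of $\cT_n$ under $i\mapsto -i$, so they have the same
property. Invariance is clear.
\end{proof}

Balanced partitions can be composed. Let $\Omega$ be the disjoint union of sets
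$\Omega_i$, $i\in\Zz_n$, all of the same odd size, and let $\cP_i$ be a balanced
partition on $\Omega_i$. Choose an independent set $S$, and for each $i\in A_S$
choose a cell $(A_i,B_i,C_i)\in\cP_i$. These data give the cell
\begin{equation}\label{composite}
\Big(\bigcup_{i\in A_S}A_i,\quad
\bigcup_{i\in A_S}B_i\cup\bigcup_{i\in S+1}\Omega_i,\quad
\bigcup_{i\in A_S}C_i\cup\bigcup_{i\in S}\Omega_i\Big),
\end{equation}
which we say {\em lies over $S$}. The set of all these cells is the
{\em composite\/} of the $\cP_i$.

\begin{lemma}\label{compose}
The composite is a balanced partition on $\Omega$. It is preserved by any
permutation of $\Omega$ which, for some $k\in\Zz_n$, maps $\Omega_i$ to
$\Omega_{i+k}$ and $\cP_i$ to $\cP_{i+k}$ for all $i$.
\end{lemma}

\begin{proof}
The cell (\ref{composite}) covers $T$ if and only if $(A_S,S+1,S)$ covers
$\{i\mid T\cap\Omega_i\neq\emptyset\}$ and $(A_i,B_i,C_i)$ covers
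$T\cap\Omega_i$ for each $i\in A_S$. For $T\neq\emptyset$, the first condition
holds for exactly one $S$, and the others then hold for exactly one choice of
the cells. The same argument applies to the reverses. The second assertion
follows from the invariance of $\cT_n$.
\end{proof}

\begin{prop}\label{invariant}
Let $\Gamma$ be a group of odd order. There is a balanced partition on the set
$\Gamma$ which is invariant under left multiplication.
\end{prop}

\begin{proof}
We use induction on $|\Gamma|$, starting from $\cT_1$. If $\Gamma\neq 1$, then
$\Gamma$ is solvable \cite{FT}, so it has a normal subgroup $\Delta$ of odd prime
index $n$. (For $p$-groups this does not need \cite{FT}.) Fix an isomorphism
$\Gamma/\Delta\cong\Zz_n$, and let $\Omega_i$ be the coset corresponding to $i$.
Let $\cQ$ be a $\Delta$-invariant balanced partition on $\Delta$. For
$g\in\Omega_i$, the partition $\cP_i=g\cQ$ on $\Omega_i$ does not depend on the
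choice of $g$. Left multiplication by an element of $\Omega_k$ maps $\Omega_i$ to
$\Omega_{i+k}$ and $\cP_i$ to $\cP_{i+k}$. By Lemma~\ref{compose}, the composite
of the $\cP_i$ is invariant.
\end{proof}

Composing $m$ copies of this partition gives the following.

\begin{cor}\label{copies}
If $|\Gamma|$ and $m$ are odd, there is a $\Gamma$-invariant balanced partition on
$\Gamma\times\Zz_m$, where $\Gamma$ acts on the first factor by left
multiplication.
\end{cor}

\section{A construction of skew Hadamard difference sets}\label{construction}

In this section and the next, $p$ is a prime with $p\equiv 3\pmod 4$, and $\chi$
is the quadratic character of $\Ff_p$, with $\chi(0)=0$. Let $\cP$ be a balanced
partition on $\Omega$, and let $\epsilon:\cP\to\{\pm1\}$ be any function. We say
that a nonzero vector $x\in\Ff_p^\Omega$ {\em belongs to\/} the cell
$P=(A,B,C)\in\cP$ that covers $\supp(x)$, and we put
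$$f(x)=\epsilon(P)\prod_{i\in A}\chi(x_i)\in\{\pm 1\}.$$
Let $f(0)=0$, and define
\begin{equation}\label{defdiff}
D(\cP,\epsilon)=\{x\in\Ff_p^\Omega\mid f(x)=1\}.
\end{equation}

\begin{thm}\label{shds}
The set $D(\cP,\epsilon)$ is a skew Hadamard difference set in
$(\Ff_p^\Omega,+)$. It is fixed by every permutation of the coordinates that
preserves $\cP$ and $\epsilon$.
\end{thm}

\begin{proof}
Write $D=D(\cP,\epsilon)$ and $v=p^{|\Omega|}$. Each $|A|$ is odd and
$\chi(-1)=-1$, so $f(-x)=-f(x)$. Thus $D$ is skew. Let $\delta$ be the indicator
function of $0\in\Ff_p$. Then
$$f=\sum_{P\in\cP}\epsilon(P)f_P,\qquad\mbox{where}\quad
f_{(A,B,C)}(x)=\prod_{i\in A}\chi(x_i)\prod_{i\in C}\delta(x_i).$$
Put $\psi_y(x)=e^{2\pi i\,x\cdot y/p}$. Summing one coordinate at a time, and
using the value $\sqrt{-p}$ of the quadratic Gauss sum, we find
$$\sum_xf_{(A,B,C)}(x)\psi_y(x)
=(\sqrt{-p})^{|A|}\,p^{|B|}\prod_{i\in A}\chi(y_i)\prod_{i\in B}\delta(y_i).$$
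Since $|A|+2|B|=|\Omega|$, this equals $\pm\sqrt{-v}$ if $(A,C,B)$ covers
$\supp(y)$, and it is zero otherwise. For $y\neq 0$ exactly one cell contributes.
Hence
$$1+2\psi_y(D)=\sum_xf(x)\psi_y(x)=\pm\sqrt{-v},$$
which is (\ref{charval}). The last assertion is immediate from the definition of
$f$.
\end{proof}

We now pass to other groups. Call a group $G$ {\em admissible\/} if there are a
balanced partition $\cP$ on a set $\Omega$ and a regular action of $G$ on
$\Ff_p^\Omega$ in which every element acts as $x\mapsto\tau x+e$. Here
$e\in\Ff_p^\Omega$, and $\tau$ is a permutation of the coordinates that preserves
$\cP$.

\begin{cor}\label{transfer}
Every admissible group is a $p$-group containing a skew Hadamard difference set.
\end{cor}

\begin{proof}
Let $D=D(\cP,1)$, and draw an arc $x\to y$ when $y-x\in D$. By
Theorem~\ref{shds}, this is a tournament in which any two vertices have
$\lambda=(v-3)/4$ common out-neighbours, and $G$ acts on it by automorphisms. Put
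$$D_G=\{g\in G\mid g(0)\in D\}.$$
Identify each $g\in G$ with the vertex $g(0)$. Then $g\to h$ if and only if
$g^{-1}h\in D_G$, so the set of out-neighbours of $g$ is $gD_G$. It follows that
$D_G$ is skew, and that $|D_G\cap gD_G|=\lambda$ for $g\neq 1$.
\end{proof}

\section{Quotients and subgroups}\label{quotients}

\subsection{Regular affine groups and their free covers}

A {\em regular affine group\/} $(R,M)$ consists of a finite-dimensional vector
space $M$ over $\Ff_p$ and a group $R$ acting regularly on $M$ by affine maps. So
$R$ is a $p$-group. We write
$$g(x)=\Lambda_g x+\pi(g),$$
with $\Lambda_g$ linear. Then $M$ is an $\Ff_pR$-module through $\Lambda$, the map
$\pi:R\to M$ is a bijection, and $\pi(gh)=\pi(g)+\Lambda_g\pi(h)$.

These groups are the multiplicative groups of the finite braces with elementary
abelian additive group \cite{CR,rump}. Every finite solvable group embeds in the
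multiplicative group of a finite brace \cite{CJR}, but Bachiller \cite{bach}
found $p$-groups that are not themselves of this form. For quotients we have the
following result, which is proved in the Appendix.

\begin{thm}\label{affine}
Every finite $p$-group is a quotient of a regular affine group.
\end{thm}

The linear parts of a regular affine group need not preserve any difference set.
We remedy this by enlarging the group. Given $(R,M)$, choose an odd $m$ and a
surjective homomorphism of $\Ff_pR$-modules
$$\varphi:M'=\Ff_p^{R\times\Zz_m}\longrightarrow M.$$
This is possible for large $m$, because $M'$ is free of rank $m$. Put
\begin{equation}\label{cover}
R'=\{(e,g)\in M'\rtimes R\mid\varphi(e)=\pi(g)\},
\end{equation}
and let $(e,g)$ act on $M'$ by $x\mapsto gx+e$. The identity for $\pi(gh)$ shows
that $R'$ is a subgroup. For each $e\in M'$ there is exactly one $g$ with
$(e,g)\in R'$, so the action is regular. The homomorphism $\rho:R'\to R$,
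$(e,g)\mapsto g$, is surjective, and
\begin{equation}\label{equivariant}
\varphi(g'(x))=\rho(g')(\varphi(x))\qquad (g'\in R',\ x\in M').
\end{equation}
We call $(R',M')$ a {\em free cover\/} of $(R,M)$.

\begin{lemma}\label{coveradm}
If $(R',M')$ is a free cover of a regular affine group, then $R'$ is admissible.
\end{lemma}

\begin{proof}
The linear parts of the elements of $R'$ are the permutations of
$R\times\Zz_m$ induced by $R$. They preserve a balanced partition by
Corollary~\ref{copies}.
\end{proof}

\subsection{Products of admissible groups}

\begin{lemma}\label{products}
Let $G_1$ and $G_2$ be admissible.
\begin{enumerate}
\item $G_1\times G_2\times E$ is admissible for some elementary abelian
$p$-group $E$.
\item $(G_1\wr\Zz_p)\times E$ is admissible for some elementary abelian
$p$-group $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $n$, the group $\Zz_p^n$ is admissible, acting by translations. By
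Lemma~\ref{compose}, a direct product of an odd number of admissible groups of
the same order is admissible. Let $|G_i|=p^{n_i}$; both $n_i$ are odd.

(1) Multiply $G_1$ by $n_2-1$ copies of $\Zz_p^{n_1}$, and $G_2$ by $n_1-1$ copies
of $\Zz_p^{n_2}$. This gives two admissible groups of order $p^{n_1n_2}$. Now take
their product with $\Zz_p^{n_1n_2}$.

(2) Let $G_1$ act on $\Ff_p^\Omega$, with partition $\cP$. The group
$G_1\wr\Zz_p=G_1^p\rtimes\Zz_p$ acts on $U=(\Ff_p^\Omega)^p$, where $\Zz_p$ shifts
the factors cyclically. The subgroup $G_1^p$ is regular on $U$. By
Lemma~\ref{compose}, all linear parts preserve the composite $\cP_0$ of $p$ copies
of $\cP$.

Add two further sets of $pn_1$ coordinates, with any balanced partitions $\cP_1$
and $\cP_2$. Write the space of the new coordinates as $\langle u\rangle\oplus E$
with $u\neq 0$. Let an element of $G_1\wr\Zz_p$ with image $i\in\Zz_p$ act on this
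space as the translation by $iu$, and let $E$ act on it by translations. Then
$(G_1\wr\Zz_p)\times E$ is regular on $U\oplus\langle u\rangle\oplus E$, and its
linear parts preserve the composite of $\cP_0,\cP_1,\cP_2$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $p\equiv 3\pmod 4$ be a prime, and let $H$ and $K$ be finite $p$-groups. There
is a finite $p$-group $G$ containing a skew Hadamard difference set such that $H$
is a quotient of $G$ and $K$ is isomorphic to a subgroup of $G$.
\end{thm}

\begin{proof}
By Theorem~\ref{affine}, some regular affine group maps onto $H$. A free cover
$G_1$ of it also maps onto $H$, and $G_1$ is admissible by Lemma~\ref{coveradm}.

Choose $k\geq 2$ with $p^k\geq |K|$. Then $K$ embeds in a Sylow $p$-subgroup of
the symmetric group of degree $p^k$, which is the iterated wreath product
$W=\Zz_p\wr\cdots\wr\Zz_p$ with $k$ factors. Start from $\Zz_p$ and apply
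Lemma~\ref{products}(2) $k-1$ times. The result is an admissible group $G_2$
containing $W$.

By Lemma~\ref{products}(1), some group $G=G_1\times G_2\times E$ is admissible. It
maps onto $H$ and contains $K$. Corollary~\ref{transfer} completes the proof.
\end{proof}

\begin{cor}\label{nilpotent}
A nontrivial finite nilpotent group is a quotient of a group containing a skew
Hadamard difference set if and only if it is a $p$-group for some prime
$p\equiv 3\pmod 4$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity, let $H$ be a nilpotent quotient
of such a group. By Theorem~\ref{known}(2), $H/H'$ is a $p$-group with
$p\equiv 3\pmod 4$. Every prime dividing the order of a nilpotent group divides
the order of its abelianization, so $H$ is a $p$-group.
\end{proof}

\begin{remark}
{\em In particular, for each $p\equiv 3\pmod 4$, the $p$-groups with a skew
Hadamard difference set have unbounded derived length, and every finite abelian
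$p$-group is a quotient of the abelianization of one of them. The group $G$ of
Theorem~\ref{main} is very large compared with $H$. So the theorem does not
exclude bounds that, like Theorem~\ref{known}(1), involve the order of $G$.}
\end{remark}

\section{Multiplier groups}\label{multipliers}

Let $D$ be a difference set in an additive abelian group $G$. Its
{\em multiplier group\/} consists of the automorphisms $\alpha$ of $G$ for which
$\alpha(D)$ is a translate of $D$.

\begin{lemma}\label{odd}
Let $D$ be an abelian skew Hadamard difference set with $v>3$. Then every
multiplier fixes $D$, and the multiplier group has odd order.
\end{lemma}

\begin{proof}
Suppose that $\alpha(D)=D+e$ with $e\neq 0$, and choose a character $\phi$ with
$\phi(e)\neq 1$. Both $D$ and $\alpha(D)$ satisfy (\ref{charval}), so
$\phi(e)=\overline{\phi(D)}/\phi(D)$. This root of unity has rational real part
$(1-v)/(1+v)$, which must then lie in $\{0,\pm\frac12,\pm1\}$. That is impossible
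for $v>3$.

If $\alpha$ has order $2$, choose $y$ with $x=\alpha(y)-y\neq 0$. Then
$\alpha(x)=-x$, so $\alpha$ cannot fix the skew set $D$.
\end{proof}

Moon \cite{moon} showed that every group of odd order is the automorphism group
of a tournament. The next theorem is an analogue for difference sets. We obtain it
by choosing the signs in (\ref{defdiff}) at random.

\begin{thm}\label{mult}
Let $\Gamma$ be a group of odd order. For every sufficiently large odd $m$, there
is a skew Hadamard difference set in $\Zz_3^{m|\Gamma|}$ whose multiplier group is
isomorphic to $\Gamma$. Hence a finite group is the multiplier group of an abelian
skew Hadamard difference set with $v>3$ if and only if it has odd order.
\end{thm}

\begin{proof}
By Lemma~\ref{odd}, it is enough to find a skew Hadamard difference set whose
stabilizer in the general linear group is $\Gamma$. Put $N=m|\Gamma|$, and take $m$
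so large that
\begin{equation}\label{large}
2^{(m-9)/2}\geq 4N^2.
\end{equation}
Let $\cQ$ be an invariant balanced partition on $\Gamma$, as in
Proposition~\ref{invariant}, and let $\cP$ be the composite of $m$ copies of $\cQ$.
Write
$$E=\Ff_3^{\Gamma\times\Zz_m}=\bigoplus_{i\in\Zz_m}E_i,\qquad E_i=\Ff_3^\Gamma.$$
For each $\Gamma$-orbit $O$ on $\cP$, let $X_O$ be the set of vectors belonging to
a cell in $O$. The sets $X_O$ partition $E\setminus\{0\}$. For $g\in\GL(E)$, let
$\mu(g)$ be the number of orbits $O$ with $gX_O\neq X_O$.

\smallskip
\noindent{\em Choice of the signs.} Give the orbits independent uniform signs
$\epsilon(O)$. The set $D=D(\cP,\epsilon)$ is then fixed by $\Gamma$. If
$gX_O\neq X_O$, then some $x\in X_O$ has $gx\in X_{O'}$ with $O'\neq O$, and the
equation $f(gx)=f(x)$ prescribes the value of $\epsilon(O)\epsilon(O')$. The pairs
$\{O,O'\}$ obtained in this way are the edges of a graph with at least $\mu(g)$
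non-isolated vertices. A spanning forest has at least $\mu(g)/2$ edges, and the
conditions attached to these edges are independent. So $g$ fixes $D$ with
probability at most $2^{-\mu(g)/2}$. Since $|\GL(E)|<3^{N^2}<2^{2N^2}$, we can
choose $\epsilon$ so that every $g$ fixing $D$ has $\mu(g)<4N^2$.

Fix this $\epsilon$, and let $g\in\GL(E)$ fix $D$. We show that $g\in\Gamma$. All
cells in one orbit lie over the same independent set $S\subseteq\Zz_m$. Call $S$
{\em clean\/} if $gX_O=X_O$ for every orbit $O$ lying over $S$. Fewer than $4N^2$
independent sets are not clean. For any $i\neq j$ we claim that
\begin{enumerate}
\item[(a)] some clean $S$ has $j\in S$ and $i\notin S$;
\item[(b)] some clean $S$ has $i,j\in A_S$.
\end{enumerate}
For (a), consider $\{j\}$ together with any subset of
$\{j+2,j+4,\dots,j+m-3\}\setminus\{i\}$. For (b), consider any subset of
$\{0,2,\dots,m-3\}\setminus\{i-1,i,j-1,j\}$. In each case there are at least
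$2^{(m-9)/2}$ candidates, all independent, so the claim follows from
(\ref{large}).

\smallskip
\noindent{\em The map $g$ preserves each $E_i$.} The vectors belonging to cells
over $S$ are those whose $i$th component is zero for $i\in S$ and nonzero for
$i\in A_S$. They span $\bigoplus_{i\notin S}E_i$, so $g$ preserves this subspace
when $S$ is clean. By (a), the sum of these subspaces over the clean sets
containing $j$ is $\bigoplus_{i\neq j}E_i$. Taking intersections, we see that $g$
preserves each $E_i$. Let $g_i$ be its restriction to $E_i$.

\smallskip
\noindent{\em The maps $g_i$ agree on cells with one element of $\Gamma$.} For
nonzero $x\in\Ff_3^\Gamma$, let $Q(x)\in\cQ$ be the cell to which $x$ belongs. Fix a
standard basis vector $u$ of $\Ff_3^\Gamma$. The first part of $Q(u)$ is the single
point $\supp(u)$, so $Q(u)$ has trivial stabilizer in $\Gamma$.

Let $i\neq j$ and $x\neq 0$. Take $S$ as in (b), and a vector that belongs to a cell
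over $S$ and has $i$th component $x$ and $j$th component $u$. Since $S$ is clean,
there is $\gamma\in\Gamma$ with
$$Q(g_ix)=\gamma Q(x)\quad\mbox{and}\quad Q(g_ju)=\gamma Q(u).$$
The second equation determines $\gamma=\gamma_j$ independently of $i$ and $x$.
Taking $x=u$ in the first gives $\gamma_i=\gamma_j$. So a single $\gamma$ works for
all $i$ and $x$. Replacing $g$ by $\gamma^{-1}g$, we may assume that
$Q(g_ix)=Q(x)$ always.

\smallskip
\noindent{\em The map $g$ is now the identity.} The cell of $\cQ$ that covers the
whole of $\Gamma$ must be $(\Gamma,\emptyset,\emptyset)$. Hence $g_i$ preserves the
set of vectors with no zero coordinate. If the equation of a hyperplane has
$k\geq2$ nonzero coefficients, then the hyperplane meets this set, because $k$ is a
sum of twos and threes. So the coordinate hyperplanes are the only hyperplanes
missing the set, and $g_i$ is monomial. Different standard basis vectors belong to
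different cells, so $g_i$ is diagonal. Finally, $f(-e)=-f(e)\neq 0$ for every
standard basis vector $e$ of $E$. Since $g$ fixes $D$, it follows that $ge=e$.
\end{proof}

\section{Appendix}\label{appendix}

Here we prove Theorem~\ref{affine}. The argument works for every prime $p$. The
theorem may be viewed as a finite counterpart of the fact that, in characteristic
zero, free pre-Lie algebras are free as Lie algebras \cite{chapoton}. That fact
suggested iterating the free cover, but it is not used below.

We first show that a free cover increases the orders of elements.

\begin{lemma}\label{order}
Let $\rho:R'\to R$ be a free cover, and let $g'\in R'$ satisfy $\rho(g')\neq1$. Then
the order of $g'$ is at least $p$ times the order of $\rho(g')$.
\end{lemma}

\begin{proof}
Otherwise $\rho$ is injective on the nontrivial group $K=\langle g'\rangle$. Then
$K$ acts freely, through $\rho$, on the set $R\times\Zz_m$ of coordinates of $M'$.
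The map $K\to M'$, $(e,g)\mapsto e$, is a cocycle. By Lemma~\ref{shapiro}, there is
$b\in M'$ with $e=b-gb$ for all $(e,g)\in K$. So $K$ fixes $b$, which contradicts
the regularity of $R'$.
\end{proof}

Next we recall some facts about functions $M\to\Ff_p$. In any linear coordinates,
such a function is given by a unique {\em reduced\/} polynomial, that is, one with
all exponents at most $p-1$. Let $\cF_d(M)$ be the space of functions of degree at
most $d$. Composition with an affine map does not increase the degree, so
$\cF_d(M)$ is independent of the coordinates. For $d\geq1$, the reduced monomials
of degree $d$ form a basis of $\cF_d(M)/\cF_{d-1}(M)$, and translations act
trivially on this quotient.

Let $H$ be a finite $p$-group, and let $Z=\langle z\rangle$ be a central subgroup of
order $p$. Suppose that $(R,M)$ is a regular affine group and that
$\theta:R\to H/Z$ is a surjective homomorphism. A {\em labelling\/} is a map
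$\sigma:M\to H$ such that
$$\sigma(g(x))\,\sigma(x)^{-1}\in\theta(g)\qquad(g\in R,\ x\in M).$$
Labellings exist: as $R$ is regular, we may take $\sigma(g(0))$ to be any element of
the coset $\theta(g)$. Choose $\hat g\in\theta(g)$ for each $g$, and define
functions $a_g:M\to\Ff_p$ by
\begin{equation}\label{defa}
\sigma(g(x))\,\sigma(x)^{-1}=\hat g\,z^{a_g(x)}.
\end{equation}
Up to an additive constant, $a_g$ does not depend on the choice of $\hat g$. We say
that $\sigma$ has {\em degree at most $d$} if $a_g\in\cF_d(M)$ for all $g$. Because
$z$ is central, (\ref{defa}) gives
\begin{equation}\label{cocycle}
a_{gh}=a_g\circ h+a_h+\mbox{constant}.
\end{equation}
For any function $b:M\to\Ff_p$, the map $x\mapsto\sigma(x)z^{b(x)}$ is another
labelling, and its functions are
\begin{equation}\label{change}
a_g+b\circ g-b.
\end{equation}

\begin{prop}\label{reduce}
Suppose that $(R,M)$ and $\theta$ have a labelling of degree at most $d$, where
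$d\geq1$. Then there are a regular affine group $(R^*,M^*)$ and a surjective
homomorphism $\theta^*:R^*\to H/Z$ which have a labelling of degree at most $d-1$.
\end{prop}

\begin{proof}
Put $(R_0,M_0)=(R,M)$, and let $(R_{i+1},M_{i+1})$ be a free cover of $(R_i,M_i)$
for each $i$. Choose $j$ with $p^{j+1}>d$, and put $(R^*,M^*)=(R_{j+1},M_{j+1})$.
Let $\rho^*:R^*\to R$ and $\varphi^*:M^*\to M$ be the composite projections, and put
$\theta^*=\theta\rho^*$.

Let $\sigma$ be the given labelling. By (\ref{equivariant}), the map
$\sigma^*=\sigma\circ\varphi^*$ is a labelling for $\theta^*$, with functions
$$a^*_g=a_{\rho^*(g)}\circ\varphi^*\qquad(g\in R^*).$$
As $\varphi^*$ is linear, these functions have degree at most $d$. Moreover,
$a^*_g$ is constant when $\rho^*(g)=1$.

Let $R^*$ act on $W=\cF_d(M^*)/\cF_{d-1}(M^*)$ by $b\mapsto b\circ g^{-1}$.
Translations act trivially on $W$, so $g$ acts through its linear part. This linear
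part is the image $\bar g$ of $g$ in $R_j$, and $R_j$ permutes the coordinates of
$M^*$ freely. Hence $W$ is the permutation module $\Ff_p^X$, where $X$ is the set of
reduced monomials of degree $d$ in these coordinates. Let $c(g)\in W$ be the class of
$a^*_{g^{-1}}$. Constants vanish in $W$, since $d\geq 1$. So (\ref{cocycle}) gives
$$c(gh)=c(g)+g\,c(h),$$
and $c$ is a cocycle.

Suppose that $g\in R^*$ fixes a monomial in $X$. The variables occurring in this
monomial form a nonempty set of size at most $d$, on which $\langle\bar g\rangle$
acts freely. So $\bar g$ has order at most $d$. On the other hand, by
Lemma~\ref{order} applied $j$ times, an element of $R_j$ with nontrivial image in
$R_0$ has order at least $p^{j+1}>d$. Therefore $\rho^*(g)=1$, and $c(g)=0$.

Lemma~\ref{shapiro} now applies to $c$. It gives $b\in\cF_d(M^*)$ such that
$$a^*_g\equiv b-b\circ g\pmod{\cF_{d-1}(M^*)}\qquad\mbox{for all }g\in R^*.$$
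By (\ref{change}), the labelling $x\mapsto\sigma^*(x)z^{b(x)}$ has degree at most
$d-1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{affine}.} We use induction on the order of the
$p$-group $H$. The trivial group is a quotient of $\Zz_p$, which acts on $\Ff_p$ by
translations. If $H\neq1$, choose a central subgroup $Z=\langle z\rangle$ of order
$p$. By induction, there are a regular affine group $(R,M)$ and a surjective
homomorphism $\theta:R\to H/Z$.

Any labelling has degree at most $(p-1)\dim M$. After finitely many applications of
Proposition~\ref{reduce}, we may therefore assume that there is a labelling $\sigma$
of degree $0$. Then
$$\Theta(g)=\sigma(g(x))\,\sigma(x)^{-1}$$
does not depend on $x$. Hence $\Theta:R\to H$ is a homomorphism, and it induces
$\theta$ modulo $Z$. The group $R\times\Zz_p$ acts regularly and affinely on
$M\oplus\Ff_p$, and $(g,t)\mapsto\Theta(g)z^t$ is a homomorphism of this group onto
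$H$. \qed

\end{document}
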